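\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\St}{\mathbf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}

\title{On characters and Jacquet modules of a reductive $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

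\subsection{}\label{1.1}
Fix a nonarchimedean local field $K$, whose residue field has $q$ elements and characteristic $p$, and a connected reductive group $G$ over $K$. No restriction is placed on $p$ or on the characteristic of $K$. A smooth complex representation $V$ of $G(K)$ of finite length has a distribution character $\Theta_V$. On the set $G(K)_{rs}$ of regular semisimple elements, $\Theta_V$ is a locally constant function $\phi_V$.

Suppose that $G$ is split and almost simple, and that $V$ is irreducible and Iwahori-spherical. Kim and Lusztig \cite[Theorem 4.3]{KL1} expressed the value of $\phi_V$ at a split very regular element as a trace for the affine Hecke algebra, for $K$ of characteristic zero and $p$ large. That trace can be read off from a Jacquet module, so their theorem is an instance of the equality
\[ \phi_V(\gamma)=\phi_{V_N}(\gamma). \tag{a} \]
Here $P=MN$ is a parabolic subgroup, $\gamma\in M(K)\cap G(K)_{rs}$, and $V_N$ is the unnormalized Jacquet module. Another instance is Casselman's theorem \cite{C2}, which gives (a) for all $V$ when $\gamma$ strictly contracts $N$.

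In this paper we find all pairs $(P,\gamma)$ for which (a) is valid. We show (see Theorem \ref{main}):

(b) \emph{The equality \textup{(a)} holds for every $V$ if and only if $|1-\xi|=1$ for every eigenvalue $\xi$ of $\Ad(\gamma)$ on the Lie algebra of $N$. If this condition fails, then \textup{(a)} fails for the Steinberg representation.}

Thus the theorem of Kim and Lusztig extends to all representations, of any depth, to all reductive groups and maximal tori, and to all local fields. Their hypothesis that the element be very regular is necessary (see Corollary \ref{split}). We also obtain a refinement of Deligne's theorem \cite{De} on the support of a supercuspidal character (see Corollary \ref{cusp}), and we determine all elements at which the Steinberg character is a power of $q$ up to sign (see \ref{2.3}). The sufficiency in (b) comes from a formula which holds at every compact element: Jacquet functors commute with descent to the centralizer of the prime-to-$p$ part of the element (see Theorem \ref{descent} and Corollary \ref{commute}).

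\subsection{}
The proof in \cite{KL1} uses an explicit neighbourhood on which $\phi_V$ is constant, and its restriction on $K$ enters only there. Meyer and Solleveld \cite{MS} give such neighbourhoods in every characteristic, so the removal of this restriction for Iwahori-spherical $V$ is the smaller part of (b). These neighbourhoods shrink as the depth of $V$ grows. For unipotent representations at compact very regular elements see \cite{KL2}; for character formulas in depth zero, and for tame supercuspidal representations, see \cite{W} and \cite{AS}. We use no construction of $V$.

Our method is a congruence argument, carried out one prime $\ell\ne p$ at a time, as in the fixed point formula of Deligne and Lusztig \cite[\S3]{DL}. Its deep input is second adjointness over $\ZZ[1/p]$, which Dat, Helm, Kurinczuk and Moss \cite{DHKM} deduced from the work of Fargues and Scholze. We also use the Brauer homomorphism of Hecke algebras, due to Treumann and Venkatesh \cite{TV}; for related work on Jacquet modules in characteristic $\ell$ see \cite{DN}. The step from congruences to equalities is Proposition \ref{brauer}, an analogue of Brauer's second main theorem. Its proof adapts the classical use of $\ell$-th powers in the study of traces of idempotents, as in \cite{Ba}. Such traces are studied for $p$-adic groups, with coefficients of characteristic $\ell$, in \cite{He}.

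\subsection{}\label{1.3} \emph{Notation.}
Let $\mathfrak p$ be the maximal ideal of the ring of integers of $K$ and let $\varpi$ be a generator of $\mathfrak p$. The absolute value with $|\varpi|=q^{-1}$ is extended to an algebraic closure of $K$. Let $A_G$ be the largest split central torus of $G$ and let $\rk G$ be the $K$-rank of $G$. Parabolic subgroups and their Levi decompositions $P=MN$ are always defined over $K$. We write $\fn$ for the Lie algebra of $N$ and set $\delta_P(m)=|\det(\Ad(m)|_{\fn})|$.

For $\gamma\in G(K)_{rs}$ let $T_\gamma$ be the maximal torus containing $\gamma$, let $A_\gamma$ be its largest split subtorus, and let $R_\gamma$ be the set of absolute roots of $T_\gamma$. Let $P_\gamma=M_\gamma N_\gamma$ be the parabolic subgroup with $T_\gamma\subset M_\gamma$ such that the roots of $M_\gamma$ (resp.\ $N_\gamma$) are those with $|\alpha(\gamma)|=1$ (resp.\ $|\alpha(\gamma)|<1$). Then $\gamma$ is compact in $M_\gamma(K)$ modulo $A_{M_\gamma}(K)$. Casselman's theorem (\cite{C2}, see also \cite[\S7.2]{MS}) states that
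\[ \phi_V(\gamma)=\phi_{V_{N_\gamma}}(\gamma). \tag{a} \]

\section{Calculation of $\phi_{\St}$ on $G(K)_{rs}$}

\subsection{}\label{2.1}
Let $\St=\St_G$ be the Steinberg representation and let $\gamma\in G(K)_{rs}$. The roots in $R_\gamma$ cut the vector space $\fa=X_*(A_\gamma)\otimes\RR$ into facets $F$, which correspond to the parabolic subgroups containing $\gamma$. The expression of $\St$ as an alternating sum of induced representations \cite{C1}, \cite{H} gives the known formula
\[ \phi_\St(\gamma)=(-1)^{\rk G}\sum_F(-1)^{\dim F}\prod_{\alpha\in R_\gamma;\ \alpha(F)>0}|1-\alpha(\gamma)|^{-1}. \tag{a} \]
(This is \cite[3.1(a)]{KL1} with the determinants written as products over roots; it holds on all of $G(K)_{rs}$.) We also recall that for $P=MN$ we have
\[ (\St_G)_N\cong\delta_P\otimes\St_M. \tag{b} \]

Let $R^1_\gamma=\{\alpha\in R_\gamma;\ |1-\alpha(\gamma)|<1\}$. Let $\cA_\gamma$ be the set of hyperplanes in $\fa$ which are kernels of elements of $R^1_\gamma$. For $L\in\cA_\gamma$ choose an open half-space bounded by $L$ and set $x_L=\prod|1-\alpha(\gamma)|^{-1}$, the product being over the $\alpha\in R^1_\gamma$ which are positive on this half-space. The choice does not matter, since $|1-\alpha(\gamma)|=|1-\alpha(\gamma)^{-1}|$ for $\alpha\in R_\gamma^1$. The product is over a nonempty Galois stable set, so $x_L\in\{q,q^2,\dots\}$.

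For $\cB\subset\cA_\gamma$ let $\kappa(\cB)\ge1$ be the number of connected components of $\fa-\bigcup_{L\in\cB}L$. We define a positive integer
\[ n_G(\gamma)=\sum_{\cB\subset\cA_\gamma}\kappa(\cB)\prod_{L\in\cB}(x_L-1). \tag{c} \]

\begin{theorem}\label{steinberg}
For any $\gamma\in G(K)_{rs}$ we have
\[ \phi_\St(\gamma)=(-1)^{\rk G-\dim A_\gamma}\,\delta_{P_\gamma}(\gamma)\,n_G(\gamma),\qquad n_G(\gamma)\equiv\pm1\pmod q. \]
\end{theorem}

\begin{proof}
By \ref{1.3}(a) and \ref{2.1}(b) we may replace $G$ by $M_\gamma$; this changes neither $\rk G$ nor $R^1_\gamma$. Then $|1-\alpha(\gamma)|=1$ for $\alpha\notin R^1_\gamma$, and \ref{2.1}(a) becomes
\[ (-1)^{\rk G-\dim A_\gamma}\phi_\St(\gamma)=\sum_F(-1)^{\operatorname{codim}F}\prod_{L\in\cA_\gamma;\ F\not\subset L}x_L. \]
As in \cite[3.2]{KL1}, we use the additivity of the Euler characteristic with compact support. Write $x_L=1+(x_L-1)$ and expand. The coefficient of $\prod_{L\in\cB}(x_L-1)$ is the sum of $(-1)^{\operatorname{codim}F}$ over the facets in $\fa-\bigcup_{L\in\cB}L$. This set is a disjoint union of $\kappa(\cB)$ open convex sets, so the coefficient is $\kappa(\cB)$. Modulo $q$, only the facets contained in the linear subspace $\bigcap_{L\in\cA_\gamma}L$ contribute to the displayed sum, and their total contribution is $\pm1$.
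\end{proof}

\subsection{}\label{2.3}
The theorem recovers Rodier's result \cite{R} that $\phi_\St$ has no zeros. It shows that $\phi_\St(\gamma)$ is a power of $q$ up to sign if and only if $\cA_\gamma=\emptyset$, that is, if and only if every root in $R^1_\gamma$ is trivial on $A_\gamma$. This is therefore the exact range of validity of the formula in \cite[Corollary 3.4]{KL1}.

\section{Arbitrary representations}

\begin{theorem}\label{main}
Let $P=MN$ be a parabolic subgroup of $G$ and let $\gamma\in M(K)\cap G(K)_{rs}$. The following conditions are equivalent.

\textup{(i)} Every eigenvalue $\xi$ of $\Ad(\gamma)$ on $\fn$ satisfies $|1-\xi|=1$.

\textup{(ii)} $\phi_V(\gamma)=\phi_{V_N}(\gamma)$ for every smooth representation $V$ of $G(K)$ of finite length.

\textup{(iii)} $\phi_V(\gamma)=\phi_{V_N}(\gamma)$ for $V=\St$.
\end{theorem}

\subsection{}
Clearly (ii) implies (iii). We prove in \S5 that (i) implies (ii). Here we show that (iii) implies (i).

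Let $R_N\subset R_\gamma$ be the set of roots in $\fn$. Apply Theorem \ref{steinberg} to $G$ and to $M$ and use \ref{2.1}(b). Since
\[ \delta_{P_\gamma}(\gamma)=\delta_{P_\gamma\cap M}(\gamma)\prod_{\alpha\in R_N}\min(|\alpha(\gamma)|,|\alpha(\gamma)|^{-1}), \]
condition (iii) becomes
\[ n_G(\gamma)=n_M(\gamma)\prod_{\alpha\in R_N}\max(1,|\alpha(\gamma)|^2). \]
The last product equals $q^k$ for an integer $k\ge0$, and $n_G(\gamma)$ is prime to $p$. Hence $k=0$. Thus $|\alpha(\gamma)|\le1$ for all $\alpha\in R_N$, and $n_G(\gamma)=n_M(\gamma)$.

Choose $\lambda\in\fa$ on which the roots of $M$ vanish and the roots in $R_N$ are positive. The hyperplanes attached to $(M,\gamma)$ are the $L\in\cA_\gamma$ which contain $\lambda$, with the same numbers $x_L$. All terms in \ref{2.1}(c) are positive, so $n_G(\gamma)=n_M(\gamma)$ forces every $L\in\cA_\gamma$ to contain $\lambda$. Hence $R_N\cap R^1_\gamma=\emptyset$, and (i) follows.

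\subsection{}
In this subsection and the next corollary $G$ is split and semisimple. We use the notation of \cite{KL1}. Let $T$ be a split maximal torus and $TU$ a Borel subgroup. Let $2\rho$ be the sum of the positive roots and $Y^+$ the set of dominant cocharacters. For $y\in Y^+$ let $T(K)_y=y(\varpi)T(K)_0$, where $T(K)_0$ is the maximal compact subgroup of $T(K)$. Let $B$ be the standard Iwahori subgroup attached to $TU$, of volume $1$, and let $\mathfrak T_y$ be the characteristic function of $BT(K)_yB$. An element $t\in T(K)$ is \emph{very regular} if $\alpha(t)\notin1+\mathfrak p$ for every root $\alpha$.

\begin{corollary}\label{split}
Let $y\in Y^+$ and $t\in T(K)_y\cap G(K)_{rs}$.

\textup{(a)} If $t$ is very regular, then $\phi_V(t)=\tr(t,V_U)$ for every $V$ of finite length.

\textup{(b)} The equality $\phi_V(t)=q^{-\langle y,2\rho\rangle}\tr(\mathfrak T_y,V^B)$ holds for all irreducible $V$ with $V^B\ne0$ if and only if $t$ is very regular.
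\end{corollary}

\begin{proof}
Since $y\in Y^+$, condition \ref{main}(i) for $TU$ says that $t$ is very regular. This gives (a). For $V$ as in (b), the projection $V^B\to V_U$ is bijective and carries the action of $q^{-\langle y,2\rho\rangle}\mathfrak T_y$ to that of $t$; see \cite{Bo}, \cite[\S2]{C3}. Since $\St^B\ne0$, (b) also follows from Theorem \ref{main}.
\end{proof}

\subsection{}
We return to general $G$. Suppose that $\cA_\gamma=\emptyset$; this holds for every very regular element in the sense of \cite[1.2]{KL1}, split or not. Let $M$ be the centralizer of $A_\gamma$ and let $P=MN$ be a parabolic subgroup contained in $P_\gamma$. Then \ref{main}(i) holds. Hence $\phi_V(\gamma)=\phi_{V_N}(\gamma)$ for all $V$, and $\gamma$ is elliptic in $M$.

\begin{corollary}\label{cusp}
Let $V$ be irreducible and supercuspidal, and let $\phi_V(\gamma)\ne0$. Then $P_\gamma=G$, and every cocharacter of $A_\gamma$ which is orthogonal to $R^1_\gamma$ is central in $G$.
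\end{corollary}

\begin{proof}
The first assertion is Deligne's theorem \cite{De}, and follows from \ref{1.3}(a). It gives $|1-\alpha(\gamma)|=1$ for $\alpha\notin R^1_\gamma$. A noncentral cocharacter orthogonal to $R^1_\gamma$ would therefore define a proper parabolic subgroup $MN$ satisfying \ref{main}(i). This is impossible, since $V_N=0$.
\end{proof}

\section{Traces of idempotents}

\subsection{}\label{4.1}
In this section $\Gamma$ is a unimodular locally compact group which has an open pro-$p$ subgroup and is equipped with a proper continuous homomorphism $\Gamma\to SL_d(K)$. The letter $J$ always denotes a compact open pro-$p$ subgroup. Any compact subgroup normalizes arbitrarily small $J$.

An element of $\Gamma$ is compact if and only if it has no eigenvalue of absolute value $>1$ on $K^d$. So the set $\Gamma_c$ of compact elements is open and closed. Any $g\in\Gamma_c$ is uniquely a product $su$ of elements of the closure of $\langle g\rangle$, where $s$ has finite order $o(g)$ prime to $p$ and $u$ is topologically unipotent, that is, $u^{p^k}\to1$. If $g$ normalizes $J$, then $o(g)$ is the prime-to-$p$ part of the order of $g$ modulo $J$; hence $o$ is constant on $gJ$. The function $o$ is bounded, since the kernel of $\Gamma\to SL_d(K)$ is compact and a compact element stabilizes a lattice in $K^d$.

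We use a Haar measure for which the subgroups $J$ have volume in $p^{\ZZ}$. Let $\cH(\Gamma)$ be the convolution ring of locally constant compactly supported functions $\Gamma\to\ZZ[1/p]$. Viewed as a ring of measures, it does not depend on the choice of Haar measure. Let $e_J\in\cH(\Gamma)$ be the idempotent attached to $J$. An invariant distribution $\Theta$ satisfies $\Theta(ff')=\Theta(f'f)$.

Let $D=\overline{\ZZ}[1/p]\subset\CC$, where $\overline\ZZ$ is the ring of algebraic integers. For a prime $\ell\ne p$ we have $\bigcap_k\ell^kD=0$. We call a distribution \emph{integral} if it is invariant, is supported on $\Gamma_c$, and maps $\cH(\Gamma)$ into $D$. We have:

(a) \emph{If $V$ is an admissible representation of $\Gamma$, then $1_{\Gamma_c}\Theta_V$ is integral.}

Indeed, an element of $\cH(\Gamma)$ supported on $\Gamma_c$ is a sum of elements supported on compact open subgroups. Hence it is a $\ZZ[1/p]$-linear combination of elements $ge_J$ with $g$ compact and normalizing $J$. Then $\Theta_V(ge_J)=\tr(g,V^J)$ is a sum of roots of unity.

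The next lemma is a form of the abstract Selberg principle \cite{BB}, \cite{CH}. We include a proof for the groups considered here.

\begin{lemma}\label{selberg}
Let $\Theta$ be an invariant distribution. If $f\in\cH(\Gamma)$ and $f^{m+1}=f$ for some $m\ge1$, then $\Theta(f)=(1_{\Gamma_c}\Theta)(f)$.
\end{lemma}

\begin{proof}
Let $X$ be the compact space of all subspaces of $K^d$. For $g\in\Gamma$ and $W\in X$ set $\omega(g,W)=\log(\|gw\|/\|w\|)$, where $w$ spans the top exterior power of $W$ and the norm is the sup norm on $\bigwedge K^d$. The function $\omega$ is locally constant, and $\omega(gh,W)=\omega(g,hW)+\omega(h,W)$.

Let $W_g$ be the largest $g$-stable subspace on which all eigenvalues of $g$ have absolute value $>1$. By Hensel's lemma the corresponding factor of the characteristic polynomial depends continuously on $g$, and hence so does $W_g$. The function $\nu(g)=\omega(g,W_g)$ is a locally constant class function, and it vanishes exactly on $\Gamma_c$. Let $\Psi$ be the invariant distribution equal to $0$ on $\Gamma_c$ and to $\nu^{-1}\Theta$ on the complement.

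Consider the algebra $C_c^\infty(\Gamma\times X)$ with product
\[ (FF')(g,W)=\int F(gh^{-1},hW)F'(h,W)\,dh. \]
It contains $\cH(\Gamma)$, as functions independent of $W$, and $\partial F=\omega F$ (pointwise product) is a derivation. Let $\tau(F)$ be the value of $\Psi$ on $g\mapsto F(g,W_g)$.

We show that $\tau(FF')=\tau(F'F)$. The function $F(g,W_{hg})F'(h,W_{gh})$ of $(g,h)$ is locally constant with compact support, so it is a finite sum $\sum_if_i(g)f'_i(h)$. Since $hW_{gh}=W_{hg}$, we have $\tau(FF')=\sum_i\Psi(f_if'_i)$ and $\tau(F'F)=\sum_i\Psi(f'_if_i)$. These are equal.

Now $f=f^{m+1}=f^{2m+1}$ and $f^{2m}=f^m$. Hence
\[ \tau(\partial f)=(m+1)\tau(f^m\partial f)=(2m+1)\tau(f^m\partial f), \]
so $\tau(\partial f)=0$. But $\tau(\partial f)=\Theta(f)-(1_{\Gamma_c}\Theta)(f)$.
\end{proof}

\subsection{}\label{4.3}
Let $\ell\ne p$ be a prime and let $\sigma\in\Gamma$ have order a power of $\ell$; we allow $\sigma=1$. It acts on $\Gamma$ and on $\cH(\Gamma)$ by conjugation. Let $\Gamma'$ be its centralizer, which we assume to be unimodular, and write $J'=J\cap\Gamma'$. We have:

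(a) \emph{If $\sigma$ normalizes $J$, then every $\sigma$-stable coset $gJ$ meets $\Gamma'$.}

Indeed, for each $\sigma$-stable $J_1\subset J$ the cardinality of $gJ/J_1$ is a power of $p$, so $\sigma$ has a fixed point in this set. Now (a) follows by compactness.

Normalize the Haar measures on $\Gamma,\Gamma'$ so that $J_0,J'_0$ have volume $1$ for one $\sigma$-stable $J_0$. By (a), for any $\sigma$-stable $J$ the fixed point set of $\sigma$ on $\Gamma/J$ is $\Gamma'/J'$. All other orbits have cardinality divisible by $\ell$. It follows first that $[J_0:J]\equiv[J'_0:J']\pmod\ell$ if $J\subset J_0$, and then that $\int_\Gamma f\equiv\int_{\Gamma'}f\pmod\ell$ for all $f\in\cH(\Gamma)^\sigma$. Applying this to the integral which defines convolution, we see that restriction of functions is a ring homomorphism
\[ \Br:\cH(\Gamma)^\sigma\to\cH(\Gamma')/\ell\cH(\Gamma') \]
(compare \cite{TV}). It commutes with translation by $\Gamma'$, and $\Br(e_J)=e_{J'}$ for $\sigma$-stable $J$.

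Let $\Omega$ be the open and closed set of compact $h\in\Gamma'$ such that $o(h)$ is prime to $\ell$.

\begin{lemma}\label{prime}
Let $\Theta$ be an integral distribution on $\Gamma$. There is a unique distribution $\Theta'$ on $\Gamma'$, supported on $\Omega$, such that
\[ \Theta'(he_{J'})=\Theta(\sigma he_J) \]
whenever $h\in\Omega$ and $J$ is normalized by $\sigma$ and $h$. It is integral.
\end{lemma}

\begin{proof}
Fix such a pair $(h,J)$. Let $Q$ be the compact open subgroup generated by $\sigma,h,J$, and let $J_1\subset J$ be normal in $Q$. By \ref{4.3}(a), the centralizer of $\sigma$ in $\bar J=J/J_1$ is $C=J'/J'_1$. In the finite group $Q/J_1$, every element of $\sigma hC$ has $\ell$-part $\sigma$. Hence the sets $x(\sigma hC)x^{-1}$, for $x\in\bar J/C$, are disjoint. They lie in $\sigma h\bar J$, and by counting they cover it. Since $g\mapsto\Theta(ge_{J_1})$ is a class function on $Q/J_1$, we get
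\[ \Theta(\sigma he_J)=\frac1{|C|}\sum_{j\in C}\Theta(\sigma hje_{J_1}). \]
The same equality applies to the pairs $(hj,J_1)$. So there is a distribution on $hJ'$ which takes $h_1e_{J'_1}$ to $\Theta(\sigma h_1e_{J_1})$ for all $h_1\in hJ'$ and all $J_1\subset J$ normal in $Q$. It does not change if $h$ is replaced by another element of $hJ'$.

The distributions attached to two pairs $(h,J)$ and $(h,\tilde J)$ both restrict to the one attached to $(h,J\cap\tilde J)$. Hence these distributions glue to a distribution $\Theta'$ on $\Omega$, with values in $D$, which we extend by zero. Uniqueness is clear, and it implies invariance under $\Gamma'$.
\end{proof}

\begin{proposition}\label{brauer}
Let $\Theta,\Theta'$ be as in Lemma \ref{prime}. Let $f\in\cH(\Gamma)^\sigma$, and let $f'\in\cH(\Gamma')$ be a lift of $\Br(f)$. Assume that $f^{m+1}=f$ and $(f')^{m+1}=f'$ for some $m\ge1$ prime to $\ell$. Then $\Theta(\sigma f)=\Theta'(f')$.
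\end{proposition}

\begin{proof}
Let $\cR$ be the ring of all pairs $(z,z')\in\cH(\Gamma)^\sigma\times\cH(\Gamma')$ such that $z'$ lifts $\Br(z)$. Define $\tau:\cR\to D$ by $\tau(z,z')=\Theta(\sigma z)-\Theta'(z')$. Then $\tau(xy)=\tau(yx)$. Choose $c\geq0$ such that no $o(g)$ is divisible by $\ell^{c+1}$. We shall show that every $x\in\cR$ satisfies
\[ \tau(x^{\ell^k})\in\ell^{k-c}D\quad\text{for all }k\ge c. \tag{a} \]
This suffices: for $x=(f,f')$ we have $x^{\ell^k}=x$ whenever $\ell^k\equiv1\pmod m$, so $\tau(x)\in\bigcap_k\ell^kD=0$. We first check (a) for three kinds of elements.

(1) Let $x=(he_J,he_{J'})$, where $h\in\Gamma'$ is compact and $J$ is normalized by $\sigma$ and $h$. For $n=\ell^k$ with $k\ge c$ we have $x^n=(h^ne_J,h^ne_{J'})$ and $h^n\in\Omega$. Hence $\tau(x^n)=0$.

(2) Let $x=(he_J,he_{J'})$, where $h\in\Gamma'$, $J$ is $\sigma$-stable, and the sets $(hJ)^n$ and $\sigma(hJ)^n$ contain no compact element for any $n\ge1$. Then $\tau(x^n)=0$, since $\Theta$ and $\Theta'$ are supported on compact elements.

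(3) Let $x=(z,0)$, so that $\Br(z)=0$. View $z$ as a function on $\Gamma/J$ for a small $\sigma$-stable $J$. By \ref{4.3}(a), its values at the fixed points of $\sigma$ are divisible by $\ell$. Each other $\sigma$-orbit splits into $\ell$ orbits of $\sigma^\ell$. Hence $z=\sum_{i\in\ZZ/\ell}y_i$ with $y_i\in\cH(\Gamma)$ and $\sigma y_i\sigma^{-1}=y_{i+1}$. For $n=\ell^k$ we get
\[ \tau(x^n)=\sum_{(i_1,\dots,i_n)\in(\ZZ/\ell)^n}\Theta(\sigma y_{i_1}\cdots y_{i_n}). \]
The summand is invariant under $\pi:(i_1,\dots,i_n)\mapsto(i_2,\dots,i_n,i_1+1)$. The permutation $\pi^n$ adds $1$ to every index, so it has order $\ell$ and no fixed points. Hence all orbits of $\pi$ have $\ell^{k+1}$ elements, and $\tau(x^n)\in\ell^{k+1}D$.

Next we show that these elements span $\cR$ over $\ZZ[1/p]$. In view of (3), it is enough to show that the elements $he_{J'}$ in (1) and (2) span $\cH(\Gamma')$. This can be checked in a neighbourhood of each $h\in\Gamma'$. If $h$ is compact, then $\sigma$ and $h$ lie in a compact open subgroup $Q$. The functions supported on $Q\cap\Gamma'$ are spanned by elements of type (1), with $J$ normal in $Q$.

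Suppose that $h$ is not compact. Write $K^d=W_+\oplus W_-$, where the eigenvalues of $h$ have absolute value $>1$ on $W_+\ne0$ and $\le1$ on $W_-$. Both summands are $\sigma$-stable. Choose $b>1$ smaller than the absolute values of the eigenvalues on $W_+$, and a $\sigma$-invariant ultrametric norm $\|\ \|_0$. For $v_\pm\in W_\pm$ set
\[ \|v_++v_-\|=\max\Bigl(\sup_{n\ge0}b^n\|h^{-n}v_+\|_0,\ \sup_{n\ge0}\|h^nv_-\|_0\Bigr). \]
This norm is $\sigma$-invariant, and $\|hv_+\|\ge b\|v_+\|$, $\|hv_-\|\le\|v_-\|$. Let $\cU$ be the set of $g\in\Gamma$ such that the operator $g-h$ has norm $<1$. Each $g\in\cU$ preserves the cone $\{v;\ \|v_+\|\ge\|v_-\|\}$ and satisfies $\|gv\|\ge b\|v\|$ on it. The isometry $\sigma$ also preserves this cone. So $\cU^n$ and $\sigma\cU^n$ contain no compact element for $n\ge1$. Hence the functions supported on $\cU\cap\Gamma'$ are spanned by elements of type (2).

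Thus any $x\in\cR$ is a finite sum $\sum_ix_i$ of elements satisfying (a). We now prove (a) for all $x$ at once by induction on $k$. Expand $x^{\ell^k}$ and group the words of length $\ell^k$ into orbits under cyclic rotation. An orbit with $\ell^{k-j}$ elements contributes $\ell^{k-j}\tau(w^{\ell^j})$, where $w\in\cR$ is a product of $\ell^{k-j}$ of the $x_i$. This contribution lies in $\ell^{k-c}D$: trivially if $j\le c$, by induction if $c<j<k$, and because $w$ is one of the $x_i$ if $j=k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}\label{5.1}
Let $\lambda$ be a cocharacter of $G$, defined over $K$, whose centralizer is $M$ and whose positive weight spaces span $\fn$. Let $M\bar N$ be the opposite parabolic subgroup and let $a=\lambda(\varpi)$. We call a compact open pro-$p$ subgroup $J\subset G(K)$ \emph{good} if
\[ J=(J\cap N)(J\cap M)(J\cap\bar N),\quad a(J\cap N)a^{-1}\subset J,\quad a^{-1}(J\cap\bar N)a\subset J. \]
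It is standard that there are arbitrarily small good subgroups. Conjugates under $M(K)$ of good subgroups are good. So are finite intersections, by uniqueness of the factorization in $NM\bar N$. Hence an element of $M(K)$ which is compact modulo the centre of $G(K)$ normalizes arbitrarily small good subgroups.

Let $J$ be good and let $E=e_Jae_J$. We recall Jacquet's lemma in the following form.

(a) \emph{For any smooth $\ZZ[1/p][G(K)]$-module $V$, the projection $V^J\to V_N^{J\cap M}$ carries $E$ to $a$, and identifies $V_N^{J\cap M}$ with the direct limit of $V^J\xrightarrow{E}V^J\xrightarrow{E}\cdots$.}

Indeed, for $v\in V^J$, the vector $a^{-k}E^kv$ is the average of $v$ over $a^{-k}(J\cap N)a^k$, and these groups exhaust $N(K)$. So the kernel of the projection is $\bigcup_k\ker E^k$. If $v\in V^{J\cap M}$ and $k$ is large, then $a^kv$ is fixed by $J\cap\bar N$, so $a^kv$ and $e_Ja^kv$ have the same image in $V_N$. This gives (a).

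A \emph{Fitting idempotent} of an element $E$ of a unital ring $\cR$ is an idempotent $\eps$ commuting with $E$, such that $E\eps$ is invertible in $\eps\cR\eps$ and $E(1-\eps)$ is nilpotent. There is at most one, since $\eps\cR=E^k\cR$ and $\cR\eps=\cR E^k$ for large $k$. Fitting idempotents are preserved by unital ring homomorphisms.

The next lemma is the integral form of Bernstein's stabilization theorem; see \cite{Da}, \cite{DHKM}. We recall how it follows from second adjointness.

\begin{lemma}\label{fitting}
The element $E$ has a Fitting idempotent in the $\ZZ[1/p]$-algebra $\cR=e_J\cH(G(K))e_J$.
\end{lemma}

\begin{proof}
By \cite[Corollary 1.3]{DHKM}, on smooth representations over $\ZZ[1/p]$, the functor $V\mapsto V_N$, twisted by a modulus character, is right adjoint to induction from $M\bar N$. Hence $V\mapsto V_N$ commutes with products in the smooth categories. Taking invariants under a compact open subgroup turns these products into ordinary ones. We apply this to countably many copies of $V=\cH(G(K))e_J$, for which $V^J=\cR$. By \ref{5.1}(a), the map
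\[ \varinjlim(\cR^{\NN},E)\to\bigl(\varinjlim(\cR,E)\bigr)^{\NN} \]
is bijective. So the sequence $(E^{-n}\cdot1)_n$ equals $(E^{-c}x_n)_n$ for some $c\ge0$ and some $x_n\in\cR$. Taking $n=c+1$, we get $E^k=E^{k+1}x_{c+1}$ for large $k$.

The same argument for $\lambda^{-1}$, followed by the anti-involution $g\mapsto g^{-1}$, gives $E^k\in\cR E^{k+1}$ for large $k$. Thus the images and the kernels of left multiplication by $E^k$ on $\cR$ are both eventually constant. By Fitting's lemma, $\cR=E^k\cR\oplus\ker E^k$ as right $\cR$-modules for large $k$, and $E$ is bijective on the first summand. The projection onto that summand is left multiplication by the required idempotent.
\end{proof}

\subsection{}\label{5.3}
Let $\Lambda=\{\mu(\varpi);\ \mu\in X_*(A_G)\}$ and $\Gamma=G(K)/\Lambda$. An embedding of $G/A_G$ in some $SL_d$ makes $\Gamma$ a group as in \ref{4.1}. Compact subgroups of $G(K)$ inject into $\Gamma$, and we identify them with their images. Since $\Lambda$ meets the derived group of $G$ trivially, two elements of $G(K)$ commute if their images in $\Gamma$ do.

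Let $\gamma=su$ be a compact element of $M(K)/\Lambda$, decomposed as in \ref{4.1}. Let $\ell_1,\dots,\ell_r$ be all the primes which divide $o(g)$ for some $g\in\Gamma_c$, and let $\sigma_i$ be the $\ell_i$-part of $s$. For $0\le i\le r$ set
\[ s_i=\sigma_1\cdots\sigma_i,\qquad\gamma_i=s_i^{-1}\gamma,\qquad\Gamma_i=Z_\Gamma(s_i). \]
Then $\gamma_0=\gamma$, $\gamma_r=u$, and $\Gamma_i$ is the centralizer of $\sigma_i$ in $\Gamma_{i-1}$.

A lift of $s_i$ to $M(K)$ is semisimple, since a power of it with exponent prime to $p$ is central in $G$. Its connected centralizer $G_i$ in $G$ is therefore a reductive group over $K$, and it contains the image of $\lambda$. The group $G_i(K)/\Lambda$ is open and of finite index in $\Gamma_i$, so $\Gamma_i$ is unimodular. We write $H=G_r$.

Let $V$ be an admissible representation of $\Gamma$. By \ref{4.1}(a), $\Theta_0=1_{\Gamma_c}\Theta_V$ is integral. Applying Lemma \ref{prime} to $\sigma_1,\dots,\sigma_r$ in turn, we obtain integral distributions $\Theta_i=\Theta'_{i-1}$ on $\Gamma_i$. By induction, $\Theta_i$ is supported on the compact elements $h$ with $o(h)$ prime to $\ell_1\cdots\ell_i$. Thus $\Theta_{V,s}:=\Theta_r$ is supported on the topologically unipotent elements of $\Gamma_r$. For such an element $h$, and any $J$ normalized by $s$ and $h$, the construction gives
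\[ \Theta_{V,s}(he_{J\cap\Gamma_r})=\tr(sh,V^J). \tag{a} \]

Now let $J$ be good, normalized by $\gamma$, and so small that $J_i:=J\cap\Gamma_i$ lies in $G_i(K)$ for all $i$. By uniqueness of the factorization in $NM\bar N$, the group $J_i$ is good for $(G_i,\lambda)$. Apply Lemma \ref{fitting} to $G_i$ and push measures forward to $\Gamma_i$. We see that $E_i=e_{J_i}ae_{J_i}$ has a Fitting idempotent $\eps_i$ in $e_{J_i}\cH(\Gamma_i)e_{J_i}$.

\begin{theorem}\label{descent}
In the setup of \ref{5.3} we have
\[ \tr(\gamma,V_N^{J\cap M})=\Theta_{V,s}(u\eps_r). \]
\end{theorem}

\begin{proof}
Conjugation by an element of the closure of $\langle\gamma\rangle$ fixes $J_i$ and $a$. Hence it fixes $E_i$, and by uniqueness it fixes $\eps_i$ and the inverse of $E_i\eps_i$.

The space $V^J$ is finite dimensional. So by \ref{5.1}(a), $\eps_0V^J$ maps isomorphically onto $V_N^{J\cap M}$, compatibly with $\gamma$. If $\gamma^m\in J$ with $m\geq1$, then $(\gamma\eps_0)^{m+1}=\gamma\eps_0$. Lemma \ref{selberg} therefore gives
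\[ \tr(\gamma,V_N^{J\cap M})=\Theta_V(\gamma\eps_0)=\Theta_0(\gamma_0\eps_0). \]

Let $1\le i\le r$, and consider the homomorphism $\Br$ attached to $\ell_i$ and $\sigma_i\in\Gamma_{i-1}$. By the first paragraph, $\eps_{i-1}$ is the Fitting idempotent of $E_{i-1}$ in the ring of $\sigma_i$-invariants of $e_{J_{i-1}}\cH(\Gamma_{i-1})e_{J_{i-1}}$. We have $\Br(e_{J_{i-1}})=e_{J_i}$ and $\Br(E_{i-1})=E_i$. By uniqueness of Fitting idempotents, $\Br(\eps_{i-1})$ is the reduction of $\eps_i$ modulo $\ell_i$.

Since $o(\gamma_i)$ is prime to $\ell_i$, we have $\gamma_i^m\in J_i$ for some $m\ge1$ prime to $\ell_i$. So Proposition \ref{brauer} applies to $f=\gamma_i\eps_{i-1}$ and $f'=\gamma_i\eps_i$. As $\sigma_i\gamma_i=\gamma_{i-1}$, it gives
\[ \Theta_{i-1}(\gamma_{i-1}\eps_{i-1})=\Theta_i(\gamma_i\eps_i). \]
The theorem follows by taking $i=1,\dots,r$.
\end{proof}

\subsection{}
We can now prove that (i) implies (ii) in Theorem \ref{main}. Assume first that $P_\gamma=G$, so that the image of $\gamma$ in $\Gamma$ is a compact element $su$. By additivity we may assume that $V$ is irreducible. After twisting $V$ by an unramified character, which multiplies both sides of (ii) by the same nonzero number, we may assume that $\Lambda$ acts trivially.

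Every eigenvalue $\xi$ of $\Ad(u)$ satisfies $|1-\xi|<1$. On the fixed space of $\Ad(s)$ in $\fn$ we have $\Ad(\gamma)=\Ad(u)$, so by (i) this space is zero. Thus $\lambda$ has no positive weights on the Lie algebra of the reductive group $H$, and hence $\lambda$ is central in $H$. It follows that $E_r=ae_{J_r}$ is invertible, so $\eps_r=e_{J_r}$. Theorem \ref{descent} and \ref{5.3}(a) now give
\[ \tr(\gamma,V_N^{J\cap M})=\Theta_{V,s}(ue_{J_r})=\tr(\gamma,V^J). \]
For small $J$, the function $\phi_V$ is constant on $\gamma J$ and $\phi_{V_N}$ is constant on $\gamma(J\cap M)$. The two traces are then $\phi_{V_N}(\gamma)$ and $\phi_V(\gamma)$, which proves (ii) in this case.

In general, apply the case just proved to the group $M_\gamma$, its parabolic subgroup $P\cap M_\gamma$ and the representation $V_{N_\gamma}$. Together with \ref{1.3}(a), this gives $\phi_V(\gamma)=\phi_{V_{N'}}(\gamma)$, where $N'=N_\gamma(N\cap M_\gamma)$. On the other hand, \ref{1.3}(a) for $M$ gives $\phi_{V_N}(\gamma)=\phi_{V_{N''}}(\gamma)$, where $N''=N(N_\gamma\cap M)$. Both Jacquet modules are representations of $(M\cap M_\gamma)(K)$. By (i), every root $\alpha$ of $N$ satisfies $|\alpha(\gamma)|\le1$. Hence $N'$ and $N''$ have the same roots, namely those of $N$ together with those of $N_\gamma$. So $N'=N''$, and Theorem \ref{main} is proved. \qed

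\medskip
We end with a consequence of Theorem \ref{descent} which does not assume \ref{main}(i).

\begin{corollary}\label{commute}
In the setup of \ref{5.3}, let $V$ have finite length and let $\gamma=su$ be regular semisimple in $G$. Suppose that, on the topologically unipotent elements of $H(K)/\Lambda$, the distribution $\Theta_{V,s}$ equals a finite sum $\sum_jc_j\Theta_{V_j}$, where $c_j\in\CC$ and the $V_j$ are representations of $H(K)/\Lambda$ of finite length. Then
\[ \phi_{V_N}(su)=\sum_jc_j\,\phi_{(V_j)_{N\cap H}}(u). \]
\end{corollary}

\begin{proof}
The element $u$ lies in $T_\gamma(K)/\Lambda$ and is regular semisimple in $H$. We work in the group $H(K)/\Lambda$, which contains the support of $u\eps_r$. Apply Lemma \ref{selberg} to $u\eps_r$. Then apply Proposition \ref{brauer} for each $\ell_i$, with $\sigma=1$ and $f=f'=u\eps_r$; in this case $\Theta'=1_\Omega\Theta$. We see that $\Theta_{V_j}(u\eps_r)$ is unchanged when $\Theta_{V_j}$ is restricted to the topologically unipotent elements. Hence
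\[ \Theta_{V,s}(u\eps_r)=\sum_jc_j\Theta_{V_j}(u\eps_r)=\sum_jc_j\tr\bigl(u,(V_j)_{N\cap H}^{J_r\cap M}\bigr). \]
It remains to use Theorem \ref{descent} with $J$ small.
\end{proof}

\end{document}
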